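# Radially Stable Scalarized Stars with Any Number of Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static stars in the massive Damour–Esposito-Farèse theory with $\beta<0$ by minimizing the ADM mass in the fully nonlinear theory. Stable scalarized stars in this theory have so far been found numerically, and only with a nodeless scalar field. We prove that, for a broad class of causal equations of state and every integer $k\ge0$, sufficiently strong coupling gives stars whose scalar field has exactly $k$ nodes and which have no growing radial modes. The nodes lie in vacuum gaps between concentric layers of matter. At any coupling, such gaps require $m_\phi^2<4\pi|\beta|\max[\tilde p/(\tilde h^4\ln\tilde h)]$, where $\tilde p$ is the pressure and $\tilde h$ the specific enthalpy. This bound is sharp at strong coupling. For light fields and typical stiff matter, $-\beta\ge70$ suffices for $k=0$ and $-\beta\ge2000$ for $k=1$. All stability statements concern spherical perturbations.

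## I. Introduction

Spontaneous scalarization lets dense matter support a large scalar field in a theory that agrees with general relativity (GR) in weak fields [1,2]. Ramazanoğlu and Pretorius [3] showed that a scalar mass can hide the effect from binary pulsar timing. They estimated a viable range of roughly $3\lesssim-\beta\lesssim10^3$ and $10^{-15}\,{\rm eV}\lesssim m_\phi\lesssim10^{-9}\,{\rm eV}$, and constructed scalarized stars numerically for several equations of state (EOS). They tested stability by evolving a sample of these stars, and the stable ones had monotonic scalar profiles.

Later work extended the solutions to heavier fields and stronger couplings [4–6], and found profiles that peak away from the center [5,7]. The onset of scalarization is now known to be first order in most of the parameter space [8,9]. A scalar that lowers the nucleon mass can also make matter self-bound. This idea goes back to fermion soliton stars [10], and was developed for neutron star matter in [4,11]. These results rest on numerical solutions or approximations, and we know of no proof in the literature that a radially stable scalarized star exists.

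Solutions with nodes are usually discarded. In a related model they were found to be heavier than their nodeless counterparts and to decay to them [12]. A recent study describes them as unstable in all cases known to its authors [9]. The only exception we are aware of is a narrow density range reported for $\beta>0$ [13], where the mechanism is different.

Here we prove the existence and radial stability of strongly scalarized stars for $\beta<0$, with no approximation to the field equations. The result holds for every number of nodes, and we find the exact limit on the scalar mass for the mechanism responsible. We use the principle that equilibria extremize mass at fixed baryon number [14], together with Nehari's idea of treating the nodes as unknowns of a minimization [15]. The main obstacle is that the mass can always be lowered by gravitational collapse. Related minimization problems for collisionless matter are treated in [16]. We remove the obstacle by weakening gravity above a chosen compactness, and then proving that the minimizer never reaches that compactness.

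Section II describes the mechanism and states the results. Section III proves a general existence criterion, and Sec. IV applies it. We set $G=c=\hbar=1$, and later use the letters $G$ and $c$ for other quantities.

## II. Equations of Motion and the Origin of Stable Nodes

The action is that of [3],

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\left[R-2(\nabla\phi)^2-2m_\phi^2\phi^2\right]+S_m[\psi_m,A^2g_{\mu\nu}],\qquad A=e^{\beta\phi^2/2},
$$

with $\beta<0$ and $m_\phi\ge0$. Tildes denote Jordan frame quantities. The matter is a cold perfect fluid with rest-mass density $\tilde n$, energy density $\tilde\rho(\tilde n)$, specific enthalpy $\tilde h=d\tilde\rho/d\tilde n$ and pressure $\tilde p=\tilde n\tilde h-\tilde\rho$. We assume throughout:

- $\tilde\rho$ is $C^1$ for $\tilde n\ge0$ and $C^2$ for $\tilde n>0$, with $\tilde\rho(0)=0$ and $\tilde h(0)=1$.
- The sound speed obeys $0<d\tilde p/d\tilde\rho\le1$.
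- $K\equiv\inf\tilde\rho/\tilde n^{4/3}>0$. This holds, for example, if $\tilde p\ge\tilde\rho/3$ at high density.

In the Einstein frame we use $n=A^3\tilde n$, $\varepsilon(n,\phi)=A^4\tilde\rho$, $P=A^4\tilde p$ and $h=\partial_n\varepsilon=A\tilde h$. Then

$$
\varepsilon+P=nh,\qquad 0\le P\le\varepsilon,\qquad \varepsilon\ge\max(An,Kn^{4/3}),\qquad \partial_\phi\varepsilon=\beta\phi(\varepsilon-3P). \tag{1}
$$

Write the metric as $-N^2dt^2+dr^2/w^2+r^2d\Omega^2$ with $w^2=1-2\mu/r$. The gradient energy, potential, total energy density and radial stress are

$$
G=\frac{w^2\phi'^2}{8\pi},\qquad V=\frac{m_\phi^2\phi^2}{8\pi},\qquad \rho=\varepsilon+G+V,\qquad S=P+G-V.
$$

The Tolman–Oppenheimer–Volkoff (TOV) system of [3] becomes

$$
\mu'=4\pi r^2\rho,\qquad \frac{N'}{N}=\frac{\mu+4\pi r^3S}{r^2w^2}, \tag{2}
$$

$$
\mathcal E\equiv-(Nwr^2\phi')'+\frac Nw r^2\left[m_\phi^2+4\pi\beta(\varepsilon-3P)\right]\phi=0, \tag{3}
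$$

with $Nh$ constant in each connected layer of fluid. The ADM mass is $M=\mu(\infty)$. The baryon mass is $M_b=\int4\pi r^2D\,dr$, where $D=n/w$.

The following picture is heuristic. A node is a spherical domain wall. If fluid can flow through it, the wall can lower its energy by shrinking or by leaving the star. Suppose instead that scalarized matter has less energy per baryon than free baryons. At the node $A=1$, so a baryon there carries its full rest mass, and matter is expelled from the wall. The wall then cannot move without compressing a layer whose baryon number is conserved.

The relevant quantity is therefore the least energy per unit baryon mass,

$$
\bar h=\inf_{n>0,\ \phi}\frac{\varepsilon(n,\phi)+V(\phi)}{n}.
$$

Put $s=|\beta|\phi^2/2$ and $\tau=m_\phi^2/(4\pi|\beta|)$, so that $A=e^{-s}$ and $V=\tau s$. At fixed $\phi$, the maximum of $n-\varepsilon$ is $\tilde p/\tilde h^4$, evaluated at $\tilde h=e^s$. Hence

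$$
\bar h<1\quad\Longleftrightarrow\quad \tau<\tau_c\equiv\max_{\tilde n>0}\frac{\tilde p}{\tilde h^4\ln\tilde h}. \tag{4}
$$

This is the condition for the self-bound phase of [4,11], written for the present coupling.

### A. Bounds on the parameters of the theory

A *minimizing star* with baryon masses $B_0,\dots,B_k>0$ is a regular, static, asymptotically flat spherical solution, with matter of bounded support, that has two properties.

1. The field has exactly $k$ zeros in $r>0$. Each is simple and lies in a vacuum gap. They divide space into $k+1$ zones, and zone $j$ contains baryon mass $B_j$.
2. For some $x_0>\sup(2\mu/r)$, the star has the least ADM mass among all momentarily static spherical data with $2\mu/r\le x_0$ whose field vanishes at $k$ radii that divide the baryons in the same way.

Property 2 does not fix the positions of the nodes. A simple zero in vacuum survives any small displacement of the fluid and any small change of the field. Only conserved quantities are therefore held fixed near the star.

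**Theorem 1.** *Fix an EOS, an integer $k\ge0$ and a number $0\le\tau_1<\tau_c$. There are constants $C_1,C_2>0$, depending only on these, such that a minimizing star with baryon masses $B_0,\dots,B_k$ exists whenever*

$$
m_\phi^2\le4\pi|\beta|\tau_1,\qquad C_1|\beta|^{-3/2}\le M_b\le C_2,\qquad B_j\ge\frac{M_b}{2k+2},
$$

*where $M_b=\sum_jB_j$. The constants can be chosen so that $M/M_b$ is as close to $\bar h$ as desired.*

**Theorem 2.** *A minimizing star has no growing radial mode.*

**Theorem 3.** *For any $\beta<0$, suppose a regular, static, asymptotically flat spherical star of bounded support has a fluid layer with vacuum inside it. Then $m_\phi^2<4\pi|\beta|\tau_c$.*

Thus $\tau_c$ is the exact threshold for layered stars at strong coupling. For light fields the coupling can be made explicit.

**Theorem 4.** *Suppose $K$ is attained at a density $\tilde n_*$ with $u_*\equiv\tilde\rho_*/\tilde n_*\le5/4$. Let $k=0$ or $1$, and set $(s_0,g_0)=(1.21,\,1.11)$ and $(s_1,g_1)=(1.9,\,10.1)$. Choose $s$ and define $a$ by*

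$$
s_k\le s\le\frac{|\beta|}{51.1\,(k+1)g_k},\qquad a^2=\frac{3g_k\,s\,e^{4s}}{4\pi(k+1)|\beta|\tilde\rho_*}. \tag{5}
$$

*If $m_\phi a\le0.1$, there is a minimizing star with $k$ nodes, $B_j=\frac{4\pi}3a^3e^{-3s}\tilde n_*$ and $M\le2u_*e^{-s}M_b$.*

The range of $s$ is nonempty for $-\beta\ge70$ when $k=0$, and for $-\beta\ge2000$ when $k=1$.

## III. Variational Framework

The following criterion reduces existence to finding one trial configuration in flat space. The flat-space energy of a pair $(D,\phi)$ is

$$
E_0=\int_0^\infty4\pi r^2\left[\varepsilon(D,\phi)+\frac{\phi'^2}{8\pi}+V\right]dr .
$$

**Proposition.** *Let $0<x\le1/4$, $0<\gamma\le1$, $b=(1-\gamma)(1-3x)\bar h$ and $b<c\le1-x$. Suppose a pair $(D,\phi)$ with $\phi(\infty)=0$ has $E_0\le M_*$, and that $\phi$ vanishes at $k$ radii dividing the baryons into masses $B_0,\dots,B_k$. If*

$$
M_*<bM_b+(c-b)\min_jB_j, \tag{6}
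$$

$$
135\,c^4M_*^2\le\gamma x^3K^3, \tag{7}
$$

*then a minimizing star with these baryon masses exists, and $(1-3x)\bar hM_b\le M\le M_*$.*

The rest of this section proves the Proposition.

### A. The truncated problem

Put $x_0=0.99x$. Choose a smooth function $\chi$ with $0\le\chi'\le1$, $\chi(y)=y$ for $y\le x_0$, and $\chi'(y)=0$ for $y\ge x$. In this section we redefine

$$
w^2=1-\chi(2\mu/r)\in[1-x,1],\qquad n=wD,
$$

and determine $\mu$ from

$$
\mu'=F\equiv4\pi r^2\rho,\qquad\mu(0)=0. \tag{8}
$$

This is the true Hamiltonian constraint wherever $2\mu/r\le x_0$.

At fixed $(D,\phi)$, the function $F$ is continuous and nonincreasing in $\mu$, and it is bounded by the integrand of $E_0$. So (8) has a unique solution when $E_0<\infty$. Since $n\partial_n\varepsilon\le2\varepsilon$, we have $\varepsilon(wD,\phi)\ge w^2\varepsilon(D,\phi)$, and therefore

$$
(1-x)E_0\le M\le E_0 .
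$$

An *admissible configuration* consists of a measurable $D\ge0$, a locally absolutely continuous $\phi$ with $\phi(\infty)=0$, and radii $0=z_0\le z_1\le\dots\le z_{k+1}=\infty$. We require $E_0<\infty$, $\phi(z_j)=0$ whenever $0<z_j<\infty$, and

$$
B_j'\equiv\int_{z_j}^{z_{j+1}}4\pi r^2D\,dr\le B_j .
$$

We minimize $M-cM_b'$, where $M_b'=\sum_jB_j'$. Baryons may thus be removed at a price $c$ per unit mass. We will show that none are.

### B. Existence of a minimizer

Along a minimizing sequence $E_0$ is bounded. By (1), $D$ is bounded in $L^{4/3}(r^2dr)$, and $\phi'$ is bounded in $L^2(r^2dr)$. The Cauchy–Schwarz inequality gives

$$
r\phi(r)^2\le2E_0 . \tag{9}
$$

Pass to a subsequence along which $D$ and $\phi'$ converge weakly, $\phi$ converges locally uniformly in $r>0$, and the $z_j$ converge in $[0,\infty]$. By Helly's theorem we may also assume that the increasing functions $\mu$ converge pointwise to some $\bar\mu$. The limit configuration is admissible.

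The factors $w$ converge boundedly, so $wD$ and $w\phi'$ converge weakly on compact intervals. The energy density is convex in these two variables, and $|\partial_\phi\varepsilon|\le2|\beta\phi|\varepsilon$ controls its dependence on $\phi$. Weak lower semicontinuity then gives

$$
\bar\mu(r_b)-\bar\mu(r_a)\ge\int_{r_a}^{r_b}F(r,\bar\mu)\,dr,\qquad 0<r_a<r_b,
$$

with $F$ evaluated on the limit configuration. Let $\mu$ solve (8) for that configuration. Because $F$ is nonincreasing in $\mu$, the difference $\mu-\bar\mu$ cannot increase while it is positive. Hence $\mu\le\bar\mu$.

Nothing is gained by escape to infinity. By (9) and $\mu\le E_0$, we have $Aw\ge c$ beyond some radius, uniformly along the sequence. There $\varepsilon\ge cD$, so the region $r>R$ contributes nonnegatively to $M-cM_b'$ for all large $R$. Taking the limit on $[0,R]$ and then sending $R\to\infty$ shows that the limit is a minimizer.

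From now on all quantities refer to this minimizer. The problem is unchanged if we replace $\phi$ by $(-1)^j|\phi|$ in zone $j$, and we do so. Comparison with the trial configuration gives

$$
M+c(M_b-M_b')\le M_* . \tag{10}
$$

### C. Every zone is occupied

Let $M_j=\mu(z_{j+1})-\mu(z_j)$. Since $\varepsilon+V\ge\bar hwD$,

$$
M_j\ge(1-3x)\bar hB_j'\ge bB_j',\qquad X\equiv M-bM_b'\ge\gamma M .
$$

Equations (6) and (10) give $X+(c-b)(M_b-M_b')<(c-b)B_j$ for every $j$. Using $M_b-M_b'\ge B_j-B_j'$, we obtain

$$
X<(c-b)B_j' . \tag{11}
$$

Also $M_j-bB_j'\le X$. It follows that

$$
cB_j'>\gamma M,\qquad M_j<cB_j' . \tag{12}
$$

Every zone therefore contains matter, and $0<z_1<\dots<z_k<\infty$. The field cannot vanish identically in a zone, since then $\varepsilon\ge wD\ge cD$ there, contrary to (12).

For $k\ge1$, Hölder's inequality and $\varepsilon\ge Kn^{4/3}$ give

$$
cB_0'>M_0\ge K(1-x)^{2/3}(B_0')^{4/3}\left(\tfrac{4\pi}3z_1^3\right)^{-1/3}.
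$$

By (12) and (7), $\frac{4\pi}3z_1^3>(1-x)^2\gamma K^3M/c^4\ge135(1-x)^2(M/x)^3$. So $z_1^3>18(M/x)^3$, and in particular

$$
z_1>r_1\equiv2M/x_0 . \tag{13}
$$

### D. Field equations and vacuum gaps

For $r>0$ define

$$
\lambda(r)=\exp\int_r^\infty\partial_\mu F\,dr',\qquad N=\lambda w,\qquad Z=\lambda w^2 .
$$

Direct differentiation gives, almost everywhere,

$$
\frac{\lambda'}\lambda=\frac{4\pi r\chi'(\rho+S)}{w^2}\ge0,\qquad \frac{N'}N=\chi'\,\frac{\mu+4\pi r^3S}{r^2w^2}, \tag{14}
$$

$$
\frac{Z'}Z=\frac{\chi'}{w^2}\left[\frac{2\mu}{r^2}-4\pi r(\rho-S)\right]\le\frac{2\mu\chi'}{r^2w^2}. \tag{15}
$$

The last step uses $\rho-S=\varepsilon-P+2V\ge0$.

For $r\ge r_1$, the right side of (15) is at most $2M/[r(r-2M)]$. Everywhere it is at most $\theta/r$, where $\theta=x/(1-x)\le1/3$. Integrating inward from $Z(\infty)=1$ gives

$$
N\ge Z\ge
\begin{cases}
1-2M/r>1-x, & r\ge r_1,\\
(1-x)(r/r_1)^\theta, & r\le r_1.
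\end{cases} \tag{16}
$$

Linearizing (8) shows that $\lambda$ is an integrating factor. For variations of compact support in $r>0$,

$$
\delta M=\int_0^\infty\left[4\pi r^2Nh\,\delta D+\mathcal E\,\delta\phi\right]dr, \tag{17}
$$

with $\mathcal E$ the expression in (3), understood weakly.

First move baryons within zone $j$. This shows that there is a constant $\kappa_j>0$ with $Nh=\kappa_j$ where $D>0$, and $Nh=NA\ge\kappa_j$ where $D=0$. Removing baryons is always allowed, and adding them is allowed when $B_j'<B_j$. Hence

$$
\kappa_j\le c,\qquad\text{with equality if }B_j'<B_j. \tag{18}
$$

Thus $\tilde h=\max\{1,\kappa_j/(NA)\}$, and the density is continuous within each zone. At a node we have $A=1$, and $N>1-x\ge c$ by (13) and (16). So $D=0$ in a neighborhood of every node. For the same reason $D=0$ at large $r$.

Next vary $\phi$ inside a zone. This gives $\mathcal E=0$, which is a linear equation for $\phi$ with continuous coefficients. A solution of one sign with an interior zero would have $\phi'=0$ there and would vanish identically. So $\phi$ has a strict sign in each zone.

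Finally, vary $\phi$ in a vacuum interval around $z_j$. The field has opposite signs at the ends of the interval, so the varied field still has a zero in it. Taking that zero as the new $z_j$ keeps the configuration admissible. Therefore $\mathcal E=0$ holds across the nodes, and they are simple zeros.

### E. The truncation is inactive

In each zone $P=\max_n[n\kappa_j/N-\varepsilon(n,\phi)]$. This identity and $\mathcal E=0$ give

$$
P'=-(\varepsilon+P)\frac{N'}N-\phi'\partial_\phi\varepsilon,\qquad
G'=-2G\left(\frac{N'}N+\frac2r\right)+\phi'\partial_\phi(\varepsilon+V).
$$

Hence $S'=-(\rho+S)N'/N-4G/r$ for all $r>0$. With (14) this becomes

$$
4\pi r^3(\lambda S)'=-\lambda'\mu-16\pi r^2\lambda G\le0 . \tag{19}
$$

Since $|S|\le\rho$ and $r^2\rho$ is integrable, $r^3S$ tends to zero along sequences approaching $0$ and $\infty$. Equation (19) then implies $S\ge0$. Combined with (8), it also gives a version of Tolman's mass formula,

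$$
\lambda(\mu+4\pi r^3S)=\int_0^r4\pi y^2\lambda(\varepsilon+3P-2V)\,dy . \tag{20}
$$

Where there is matter, $h\le c/N$. Maximizing over $n$ gives

$$
\varepsilon+3P=3nh-2\varepsilon\le3nh-2Kn^{4/3}\le\frac{2187}{2048}\frac{h^4}{K^3}\le\frac{\Lambda}{N^4},\qquad \Lambda\equiv\frac{1.068\,c^4}{K^3}.
$$

Note that $\lambda/N^4\le Z^{-3}$. For $r\le r_1$, Eqs. (20) and (16) therefore yield

$$
\frac{2\mu}{rw^2}=\frac{2\lambda\mu}{rZ}\le\frac{8\pi\Lambda}{rZ}\int_0^r\frac{y^2\,dy}{Z^3}
\le\frac{8\pi\Lambda r_1^2}{3(1-2x)(1-x)^3}\left(\frac r{r_1}\right)^{2-4\theta}.
$$

By (7), $8\pi\Lambda r_1^2\le0.812\,x$. For $x\le1/4$ we have $3(1-2x)(1-x)^2\ge27/32$. Thus

$$
\frac{2\mu}{rw^2}\le0.97\,\theta\left(\frac r{r_1}\right)^{2-4\theta},\qquad r\le r_1 . \tag{21}
$$

If $2\mu/r\ge x_0$ at such a radius, the left side of (21) would be at least $x_0/(1-x_0)>0.98\,\theta$, a contradiction. For $r>r_1$ we have $2\mu/r\le2M/r<x_0$ directly. The truncation is therefore never active, and the minimizer solves the true equations (2) and (3).

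### F. Regularity and the baryon masses

Inserting (21) into (15) improves (16) to

$$
N\ge Z\ge(1-x)e^{-\theta/(2-4\theta)}\ge(1-x)e^{-2x}\ge1-3x \tag{22}
$$

everywhere. So $\varepsilon$ and $P$ are bounded, and (3) reads $(Zr^2\phi')'=O(r^2)\,\phi$.

By (9), $Zr^2\phi'$ has a limit at $r=0$. The limit is zero because the gradient energy is finite. Integration gives first $\phi'=O(r^{1/2})$ and then $\phi'=O(r)$. The lapse is monotonic and has a positive limit at the origin, and $\mu=O(r^3)$. The center is regular.

We next claim that $\kappa_j\ge b$. If $m_\phi=0$, then $\bar h=b=0$ and there is nothing to show. Otherwise, consider the maximum of $|\phi|$ in zone $j$, which may lie at the origin when $j=0$. There $G=0$, so $S\ge0$ gives $P\ge V>0$. Hence $h=(\varepsilon+P)/n\ge\bar h$, and (22) gives $\kappa_j=Nh\ge(1-3x)\bar h\ge b$.

Now write $\varepsilon+P=\frac13(\varepsilon+3P-2V)+\frac23(\varepsilon+V)$. Using (20) at infinity for the first term, and (8) with $\lambda\le1$ for the second,

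$$
\sum_i\kappa_iB_i'=\int_0^\infty4\pi r^2\lambda(\varepsilon+P)\,dr\le M .
$$

Consequently $(\kappa_j-b)B_j'\le X$ for each $j$. By (11), $\kappa_j<c$, and then (18) forces $B_j'=B_j$.

The minimizer thus has property 1. Every competitor in property 2 is admissible, has the same $M_b'$, and has a truncated mass equal to its ADM mass. So property 2 holds as well. The bounds on $M$ follow from Sec. III C and (10). This proves the Proposition. ∎

## IV. Results

### A. Stars with any number of nodes

We now prove Theorem 1. The quantity $\bar h$ is an infimum of nondecreasing affine functions of $\tau$. It is therefore concave, nondecreasing and continuous for $\tau\ge0$. Let $\bar h_1<1$ be its value at $\tau_1$, and choose

$$
x=\gamma\le\frac{1-\bar h_1}{25(k+1)},\qquad c=\frac{1+\bar h_1}2 .
$$

Pick a density $\hat n$ and a field value $\hat\phi$, with $\hat s=|\beta|\hat\phi^2/2$, for which $(\varepsilon+V)/n<\bar h+x$. By continuity and compactness, finitely many pairs $(\hat n,\hat s)$ serve for all $\tau\in[0,\tau_1]$. They do not depend on $\beta$.

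Take a ball and $k$ concentric shells of constant density $D=\hat n$, with baryon masses $B_j$ and field $(-1)^j\hat\phi$. Separate them by vacuum gaps of width $\ell=L|\beta|^{-1/2}$, where $L=K^{3/2}$. Let $\phi$ be linear across each gap, and let it fall linearly to zero over a further distance $\ell$ outside.

In these vacuum regions the flat-space energy density is at most $\hat s\,[1/(\pi L^2)+\tau_1]$, independently of $\beta$. Define $R$ by $M_b=\frac{4\pi}3\hat nR^3$. The total volume of these regions is at most $4\pi(k+1)\ell\,[R+(k+1)\ell]^2$. Their energy is therefore below $xM_b$ once $R/\ell$ is large enough, that is, once $M_b\ge C_1|\beta|^{-3/2}$.

We may then take $M_*=(\bar h+2x)M_b\le M_b$. Since $b\ge\bar h-4x$,

$$
M_*-bM_b\le6xM_b<\frac{1-\bar h_1}{4(k+1)}M_b\le(c-b)\min_jB_j,
$$

which is (6). Condition (7) holds if $M_b\le C_2\equiv x^2L/12$. The Proposition gives the star, with $(1-3x)\bar h\le M/M_b\le\bar h+2x$. As $x$ can be taken arbitrarily small, Theorem 1 follows. ∎

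### B. Radial modes

To prove Theorem 2, let $N$ and $\mu$ depend on time, with $N=1$ at infinity. The equations for $\mu'$ and $N'$ contain velocities only quadratically. To first order, $\mu$ and $N$ are thus the same functionals of $(D,\phi)$ as in (8) and (14).

For a radial displacement $\xi$, baryon conservation, the Euler equation and the scalar equation give

$$
r^2\delta D=-(r^2D\xi)',\qquad \frac h{Nw^2}\ddot\xi=-[\delta(Nh)]',\qquad \frac{r^2}{Nw}\delta\ddot\phi=-\delta\mathcal E .
$$

The second equation is the linearization of $\partial_t(hu_r)=\partial_r(hu_t)$, where $u^\mu$ is the Einstein frame fluid velocity.

Consider a mode proportional to $e^{\sigma t}$ with $\mathrm{Re}\,\sigma>0$. As usual it is regular at the origin, $\xi$ and $\delta h$ are bounded, $\delta D$ is integrable, and $\delta\phi$ decays exponentially at infinity. Multiply the last two equations by $4\pi r^2D\bar\xi$ and $\overline{\delta\phi}$, and integrate. The surface terms vanish because $D=0$ on every fluid surface, leaving

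$$
\sigma^2\int\left[\frac{4\pi r^2Dh}{Nw^2}|\xi|^2+\frac{r^2}{Nw}|\delta\phi|^2\right]dr=-W,
$$

$$
W=\int\left[4\pi r^2\,\overline{\delta D}\,\delta(Nh)+\overline{\delta\phi}\,\delta\mathcal E\right]dr .
$$

By (17), $W$ is the Hessian of $M$ evaluated on $(\delta D,\delta\phi)$. The integral of $r^2\delta D$ over each zone is zero.

Suppose first that $\delta D$ is bounded and supported where $D$ is bounded away from zero, and that $\delta\phi$ is $C^1$ with bounded support. Small multiples of the real and imaginary parts then give competitors in property 2, so $W\ge0$.

For the mode itself, cut off $\delta D$ near the fluid surfaces and $\delta\phi$ at large radius. Restore the zone integrals by corrections that vanish as the cutoff is removed. The only possibly singular coefficient of the Hessian is $\partial_n^2\varepsilon$. Causality gives $n\partial_n^2\varepsilon\le h$, so boundedness of $\delta h$ makes $\partial_n^2\varepsilon\,\delta D$ bounded. Hence $\partial_n^2\varepsilon\,|\delta D|^2$ is integrable, and dominated convergence gives $W\ge0$ for the mode.

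Thus $\sigma^2$ is real and nonpositive, which contradicts $\mathrm{Re}\,\sigma>0$. ∎

### C. The limit on the scalar mass

For Theorem 3 we may assume $m_\phi>0$. Equation (19) holds for any regular static solution, with $\chi(y)=y$. So $S\ge0$, and by (2) the lapse is strictly increasing wherever $\mu>0$.

Let $(r_-,r_+)$ be a fluid layer with $r_->0$. Since $Nh$ is constant in it and $h=A$ at both surfaces, $A(r_+)<A(r_-)$. Therefore $|\phi(r_+)|>|\phi(r_-)|$, and the maximum of $|\phi|$ on $[r_-,\infty)$ is attained at some $r_m>r_-$.

At $r_m$ we have $G=0$, so $P\ge V>0$. Hence $r_m$ lies in a fluid layer, whose inner surface is at some $r_i\ge r_-$. At $r_m$,

$$
\bar h\le\frac{\varepsilon+V}n\le\frac{\varepsilon+P}n=h=\frac{N(r_i)A(r_i)}{N(r_m)}<1 .
$$

By (4), $\tau<\tau_c$. ∎

### D. Explicit couplings

For Theorem 4, put $\hat\phi^2=2s/|\beta|$ and $D=e^{-3s}\tilde n_*$. Take a ball of radius $a$ with $\phi=\hat\phi$. If $k=1$, add a shell $3a\le r\le28^{1/3}a$ with the same density and $\phi=-\hat\phi$. In the gap between them set $\phi=\hat\phi\,(3a/r-2)$. Outside the outermost surface $r=R$, set $\phi=(-1)^k\hat\phi\,(R/r)e^{-m_\phi(r-R)}$.

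Each layer has the baryon mass $B_j$ of the theorem. Its energy is $E=\frac{4\pi}3a^3e^{-4s}\tilde\rho_*=u_*e^{-s}B_j$, and

$$
K^3B_j^4=\tfrac{4\pi}3a^3E^3 .
$$

For $m_\phi a\le0.1$, the scalar energy is at most

$$
\hat\phi^2\left[3ka+\frac R2\left(1+m_\phi R+\frac{m_\phi^2R^2}3\right)\right]\le\frac{g_ksa}{|\beta|}=(k+1)E,
$$

where the last equality is the definition of $a$. We may therefore take $M_*=2(k+1)E$.

Choose $x=1/4$ and $\gamma=1$, so that $b=0$. Since $s\ge s_k$, we have $M_*/B_j=2(k+1)u_*e^{-s}<3/4$. The upper limit on $s$ gives

$$
\frac{(M_*/B_j)^4M_*^2}{K^3}=\frac{48}\pi\left[\frac{(k+1)g_ks}{|\beta|}\right]^3\le\frac{48}{\pi\,(51.1)^3}<\frac1{8640}=\frac{x^3}{135}.
$$

Conditions (6) and (7) thus hold for $c$ slightly larger than $M_*/B_j$, and the Proposition applies. ∎

### E. Discussion

To attach numbers, take the polytrope $\tilde p\propto\tilde n^3$ with $\tilde p=10^{34.4}\,{\rm dyn/cm^2}$ at $\tilde n=10^{14.7}\,{\rm g/cm^3}$. This models the core of the HB EOS [17] used in [3]. We continue it with unit sound speed once that value is reached. It has $u_*=6/5$ and $\tilde\rho_*^{-1/2}\approx28.9$ km, and the threshold (4) becomes

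$$
m_\phi<1.0\times10^{-11}\sqrt{|\beta|}\ {\rm eV}.
$$

Evaluating (5) gives the following minimizing stars.

| $k$ | $\beta$ | $m_\phi$ at most | $M_b/M_\odot$ | $M/M_b$ at most |
|---|---|---|---|---|
| 0 | $-100$ | $2.9\times10^{-13}$ eV | any value from $0.5$ to $4$ | $0.72$ |
| 0 | $-1000$ | $10^{-15}$ eV | any value from $0.02$ to $7\times10^3$ | $0.72$, falling to $0.02$ |
| 1 | $-2000$ | $4\times10^{-13}$ eV | $\approx1.6$ | $0.36$ |

The first row includes the values $\beta=-100$ and $m_\phi=1.6\times10^{-13}$ eV studied numerically in [3]. The stars in the table are far from GR, with binding energies between about $28\%$ and $98\%$ of the rest mass or more.

Our nodal stars do not conflict with the instabilities found numerically for connected stars. The procedure of [3] sets the density to zero beyond the first zero of the pressure, so it cannot find a layered star. The layers are in mechanical equilibrium but generally have different chemical potentials. Exchanging baryons requires crossing the gap, which small motions of a cold fluid cannot do.

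Our bounds on the coupling are sufficient conditions, and we do not expect them to be optimal. They do not reach the often studied range $5\lesssim|\beta|\lesssim20$. The one-node example lies a factor of two beyond the white dwarf estimate of [3]. Light fields at such couplings are disfavored by neutron star radii [6], and they can scalarize white dwarfs [18].

Theorem 1 also covers heavy fields. There $\tau$ can far exceed white dwarf densities, so that the bracket in (3) is positive throughout a white dwarf and no tachyonic instability occurs in it. The bound $\tau<\tau_c$ limits layered stars only. Ordinary scalarized stars can exist for heavier fields [4,7].

We have not proved stability against nonspherical perturbations, or under the full nonlinear evolution. The first restriction matters for $k\ge1$. Without gravity, $\phi'$ is a zero mode in the dipole sector, and its change of sign signals an instability in which the layers slide apart. We therefore expect the lightest layered stars to be nonradially unstable. Whether gravity keeps the heavier ones centered is left open.

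## V. Conclusions

The strongly scalarized stars of the massive theory were known from numerical examples. At strong coupling we have proved that they exist, minimize the ADM mass below a compactness bound, and have no growing radial modes. This holds for every EOS in our class and for continuous ranges of baryon mass and scalar mass.

The radially stable solutions are not confined to the nodeless branch. Every number of nodes occurs at sufficiently strong coupling, throughout the region $m_\phi^2/(4\pi|\beta|)<\tau_c$. Outside that region no layered star exists at any coupling. The weakest coupling that supports these stars, their nonradial modes, and whether they can form in collapse or mergers remain to be determined.
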